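\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[a4paper,margin=2.4cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{observation}{Observation}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\DeclareMathOperator{\Orch}{Orch}
\DeclareMathOperator{\Var}{Var}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\la}{\mathsf{a}}
\newcommand{\lb}{\mathsf{b}}
\newcommand{\lc}{\mathsf{c}}
\newcommand{\ld}{\mathsf{d}}
\newcommand{\lS}{\mathsf{S}}
\newcommand{\lT}{\mathsf{T}}
\newcommand{\lW}{\mathsf{W}}

\title{Random Walks on Orchard Networks are Rapidly Mixing}
\author{Claude}
\date{Autonomous unpublished manuscript}

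\begin{document}
\maketitle

\begin{abstract}
Orchard networks are the phylogenetic networks that arise from a tree by adding horizontal arcs. The space of binary orchard networks with $n$ leaves and $k$ reticulations is known to be connected under rNNI moves, but this does not tell us how long a Markov chain on it has to run. We prove that, for all $n$ and $k$, the rNNI random walk mixes in time polynomial in $n+k$. The result extends to chains that also change the number of reticulations, under any unimodal prior on that number. The proof rests on a new encoding of orchard networks, which also gives a formula for their number and a polynomial-time algorithm that samples them exactly uniformly.
\end{abstract}

\section{Introduction}
Evolutionary histories that involve gene transfer or hybridization are described by phylogenetic networks. Orchard networks were defined in \cite{ESS,JM} as the networks that can be dismantled by picking cherries. Van Iersel, Janssen, Jones and Murakami \cite{IJJM} gave them a biological meaning by proving that they are exactly the trees with added horizontal arcs.

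Bayesian methods explore a space of networks with a Markov chain whose steps are rearrangement moves, such as the rNNI move \cite{Gambette}. The chain can only converge if the space is connected, and this has been established for several classes \cite{BLS,EFM}. For the space $\Orch(n,k)$ of binary orchard networks with $n$ leaves and $k$ reticulations it was proved in \cite{IJJM}, together with a diameter bound of $O(kn+n\log n)$. The reason given there for studying the diameter is its possible effect on the mixing time. More recently, Metropolis--Hastings sampling of leaf-labelled networks, including uniform sampling from classes such as the orchard networks, was worked out in \cite{MH}.

However, a space of small diameter can still have a bottleneck that takes exponential time to cross. For trees, polynomial mixing has long been known \cite{Aldous,Schweinsberg}, and the order of the mixing time of Aldous's chain has now been determined \cite{FT}. We know of no corresponding bound for orchard networks.

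In this paper, we prove that $\Orch(n,k)$ has no such bottleneck. The rNNI random walk, and its Metropolis version with uniform target, mix in time polynomial in $n+k$ from every starting network (Theorem~\ref{thm:main}). There is no restriction on $k$, which for orchard networks is not bounded in terms of $n$. We also treat chains in which $k$ varies (Corollary~\ref{cor:vertical}).

The main difficulty is that an orchard network does not say which of its arcs are horizontal. Some networks allow one choice and others allow exponentially many, so it is not enough to analyse trees with specified horizontal arcs. We introduce auxiliary objects, called \emph{trellises}, which can be read in two directions. Read from the root, a trellis is a decorated pair of lattice paths, and this makes the space of trellises accessible to a coupling argument. Read from the leaves, it can be rewritten into an orchard network, and every orchard network arises exactly $2^{n-1}$ times (Theorem~\ref{thm:encoding}). A small change in the trellis may alter the order in which it is read, and hence alter the network in many places. The last part of the proof shows how to carry out such a change gradually, without overloading any edge of $\Orch(n,k)$.

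The encoding also counts orchard networks. Cardona, Ribas and Pons \cite{CRP} obtained their numbers for small $n$ and $k$ by generating them all, and Batle \cite{Batle} studied the generating functions for fixed $n$. Corollary~\ref{cor:count} gives a sum of positive terms that is valid for all $n$ and $k$, and an exact sampler.

Several general ideas are borrowed. Trellises are partially commutative structures in the sense of Cartier and Foata \cite{CF}, and weighted lattice paths have been used to encode other acyclic graphs \cite{EFW}. We bound congestion by encoding and comparison arguments in the style of \cite{JS,DSC}. The inequality used in Lemma~\ref{lem:paths} is a standard notion of discrete convexity \cite{Murota}, and the four functions theorem is used in a similar way in \cite{HKS}.

\section{Preliminaries}
Throughout, $n\ge2$, $k\ge0$ and $m=n+k$. We write $O(1)$ for a quantity bounded by an absolute constant, and $\poly$ for a quantity bounded by $m^{O(1)}$.

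\subsection{Orchard networks and rearrangement moves}
A \emph{network} is an acyclic directed graph without parallel arcs. It has one root (indegree 0, outdegree 1) and $n$ leaves (indegree 1, outdegree 0) labelled $1,\dots,n$. Every other node is a tree node (indegree 1, outdegree 2) or a reticulation (indegree 2, outdegree 1). Networks are taken up to isomorphisms that respect the leaf labels.

Two leaves with a common parent form a \emph{cherry}, which is reduced by replacing them and their parent with one leaf. Leaves $(x,y)$ form a \emph{reticulated cherry} if the parent of $x$ is a reticulation and is a child of the parent of $y$. It is reduced by deleting the arc between the two parents and suppressing both. These are the \emph{reducible pairs}. A network is \emph{orchard} if some sequence of reductions turns it into the tree with one leaf. We use two known facts.
\begin{itemize}
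\item Reducing any reducible pair of an orchard network gives an orchard network \cite{ESS,JM}.
\item A network is orchard if and only if it has an HGT-consistent labelling \cite[Theorem~1]{IJJM}. This is a real labelling of the nodes that is constant on exactly one incoming arc of each reticulation, increases strictly along all other arcs, and increases along some outgoing arc of each non-leaf node.
\end{itemize}

Let $(p,x)$ and $(x,c)$ be arcs, and let $(z,w)$ be an arc not incident with $x$. The move $(p,x,c)\to(z,w)$ replaces these three arcs by $(p,c)$, $(z,x)$ and $(x,w)$. It is an \emph{rNNI move} if $\{p,c\}\cap\{z,w\}\ne\emptyset$. Let $\cO=\cO_{n,k}$ be the set of orchard networks with $n$ leaves and $k$ reticulations. The graph $\Orch(n,k)$ has node set $\cO$, and two networks are adjacent if they differ by one rNNI move. For $f:\cO\to\mathbb R$, put
\[\cE(f)=\sum_{\{N,N'\}\text{ an edge of }\Orch(n,k)}(f(N)-f(N'))^2 .\]

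\subsection{Markov chains}
The \emph{rNNI walk} stays where it is with probability $1/2$ and otherwise moves from $N$ to a uniformly chosen neighbour $N'$. Its stationary distribution is proportional to the degree. The \emph{Metropolis walk} accepts this move with probability $\min\{1,\deg N/\deg N'\}$, and its stationary distribution is uniform.

The \emph{relaxation time} of a lazy reversible chain $P$ with stationary distribution $\pi$ is the least $\tau$ such that
\[\Var_\pi(f)\le\tau\sum_{\{x,y\}}\pi(x)P(x,y)(f(x)-f(y))^2\qquad\text{for all }f.\]
From any initial state, the chain is within total variation distance $\epsilon$ of $\pi$ after $\lceil\tau\log(1/(\epsilon\min\pi))\rceil$ steps \cite[Chapters~12 and~13]{LP}.

\subsection{Histories and trellises}
We let time run from the leaves to the root, and use three types of \emph{events}.
\begin{description}
\item[Transfer:] has a host input, a guest input, a host output and a guest output.
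\item[Merge:] has a host input, a guest input and a host output.
\item[Mark:] has a guest input and a guest output.
\end{description}

\begin{definition}
A \emph{history} is a sequence of $k$ transfers, $n-1$ merges and $j\ge0$ numbered marks, together with a bijection that matches every output to a later input. Here each leaf counts as an output that precedes all events, and the root counts as an input that follows them. The matched pairs are called \emph{wires}.
\end{definition}

The network $N(H)$ of a history $H$ is obtained as follows. A merge becomes a tree node. A transfer becomes a \emph{horizontal} arc, whose tail takes the two guest wires and whose head takes the two host wires. A mark becomes a numbered node of degree two. Each wire becomes an arc directed towards the leaves.

The networks of unmarked histories are exactly the members of $\cO$. Indeed, the reversed order of events gives an HGT-consistent labelling, and a sequence of reductions gives a history. Marks serve only for bookkeeping. We will always have $j=O(1)$, and marks are suppressed whenever a marked network is used as an element of $\cO$.

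A wire is \emph{alive} at the times between its two ends. A \emph{swap} exchanges the later ends of two wires that are alive at a common time.

A \emph{segment} is a maximal sequence of wires in which each wire enters the host input of an event and the next one leaves its host output. It begins at a leaf or a guest output, and it ends at a guest input or the root. It \emph{hosts} the events that it passes through, and it is the \emph{guest} of the event at which it ends. The \emph{segments of an event} are its guest and, unless it is a mark, its host.

\begin{definition}
The \emph{trellis} of a history records the events, the beginning and end of each segment, and two ordered \emph{lists} for each segment: the transfers that it hosts and the merges that it hosts. Trellises are taken up to isomorphisms that fix leaves and marks. We write $\cT_j$ for the set of trellises with $j$ marks, and $\cT=\cT_0$.
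\end{definition}

Thus a trellis remembers which arcs are horizontal, but it forgets how the two lists of a segment are interleaved.

\section{Encoding of orchard networks}
In this section, we first encode trellises by lattice paths, and then construct a $2^{n-1}$-to-one map from $\cT$ to $\cO$.

\subsection{Reading from the root}
A \emph{wiring} is an unmarked history in which the order of the events has been forgotten. We read a wiring using a stack, which initially holds the wire at the root, and a pool, which is initially empty. As long as the stack is not empty, remove its top wire and do the following.
\begin{itemize}
\item If the wire leaves a merge, write $\lS$.
\item If it leaves a transfer whose other output wire is in the pool, write $\lT$ and remove that wire from the pool.
\item Otherwise, write $\lW$ and put the wire in the pool.
\end{itemize}
In the first two cases, push the guest input wire of the event and then its host input wire. Every event is reached, since otherwise all output wires of a latest unreached event would end up in the pool. At the end, the pool holds the $n$ wires at the leaves.

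Call a word \emph{valid} if it has $n-1$ letters $\lS$, $k$ letters $\lT$ and $m$ letters $\lW$, and every proper prefix satisfies $\#\lT\le\#\lW\le\#\lS+\#\lT$. A \emph{decoration} of a valid word chooses, for each $\lT$, a wire from the pool and which of the two wires is the host output. It also assigns the leaves to the final pool. A decorated valid word tells us how to build a history backwards in time, and reading that history returns the same decorated word. So wirings correspond bijectively to decorated valid words.

Let $\ell=m-1$, and let $\cP$ be the set of pairs $(x,y)$ of integer sequences with
\[0=x_0\le\dots\le x_\ell=k,\qquad 0=y_0\le\dots\le y_\ell=n-1,\qquad x_t<t\le x_t+y_t\quad(1\le t\le\ell).\]
Give such a pair the weight $w(x,y)=\prod_{t=1}^{\ell}(t-x_t)$. A \emph{factor} of a word is a string of consecutive letters.

\begin{lemma}\label{lem:root}
The trellises in $\cT$ correspond bijectively to the decorated valid words without a factor $\lT\lS$. The underlying words correspond bijectively to $\cP$, and the word of $(x,y)$ has $2^kn\,w(x,y)$ decorations. Moreover, each trellis comes from only $\poly$ decorated words with one factor $\lT\lS$.
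\end{lemma}
\begin{proof}
The factors $\lT\lS$ correspond to the merges whose output enters the host input of a transfer. In a history, such a merge can be postponed until just after that transfer, exchanging the two events along their segment. This preserves the trellis and decreases the sum of the positions of the transfers. Hence every trellis has a wiring in which each segment passes through its transfers before its merges, and this wiring is unique. If one factor $\lT\lS$ is allowed, the wiring is determined by one segment and one position in each of its lists.

A valid word without $\lT\lS$ is a sequence of $m$ factors of the form $\lS^i\lT^j\lW$, the last of which is just $\lW$. Let $x_t$ and $y_t$ count the letters $\lT$ and $\lS$ before the $t$th $\lW$. Validity is then the condition $(x,y)\in\cP$. The size of the pool goes from $0$ to $n$ in steps of $\pm1$. Therefore $n!$ times the product of its sizes before the letters $\lT$ equals the product of its sizes after the letters $\lW$, which is $n\,w(x,y)$.
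\end{proof}

\subsection{Reading from the leaves}
We now build histories forwards in time. At each moment there are \emph{loose} wires, whose later ends are still undecided. Initially these are the $n$ wires at the leaves, and they are all \emph{fresh}.

A \emph{run} selects a fresh wire, makes it \emph{current}, and follows a possibly empty word in the letters $\la,\lb,\lc,\ld$. Each letter comes with a \emph{partner}, which must be a \emph{waiting} wire. It creates an event whose inputs are the current wire and the partner, according to the following table.
\begin{center}
\begin{tabular}{c|cc}
 & current wire is the guest input & current wire is the host input\\\hline
transfer & $\la$ & $\lb$\\
merge & $\lc$ & $\ld$
\end{tabular}
\end{center}
The host output becomes current, and the guest output of a transfer becomes fresh. After the last letter, the current wire either becomes waiting or enters a mark, whose output is fresh.

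A \emph{scan} is a sequence of runs that builds a history and finishes with one waiting wire, which goes to the root. Note that all partners of a run are waiting before the run starts, and its fresh outputs are not used until it has ended.

\begin{definition}
A \emph{trellis word} is a word with no factor $\la\ld$, $\lb\ld$ or $\lc\ld^j\lb$ $(j\ge0)$. A \emph{network word} is a word with no factor $\la\ld$, $\lb\ld$ or $\la\lc$.
\end{definition}

To scan a trellis $D\in\cT_j$, we identify each loose wire with its segment. An event that has not yet been created is \emph{ready} if all earlier events in its list, and all events hosted by its guest, have been created. A \emph{greedy} run keeps creating ready events whose segments are the current one and a waiting one. There are at most two candidates. If there are two, they are a transfer and a merge hosted by the current segment, and the run takes the merge. When there is no candidate, the run ends. It ends with a mark if the current segment is the guest of a ready mark, and by waiting otherwise.

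\begin{lemma}\label{lem:trellisscan}
For any choice of starting wires, greedy runs on a trellis $D$ form a scan with trellis words, and the history built has trellis $D$. Conversely, every scan with trellis words is a greedy scan of its own trellis.
\end{lemma}
\begin{proof}
Greedy runs maintain the following invariant.
\begin{equation}\label{eq:inv}
\text{No ready event has all its segments waiting.}
\end{equation}
Indeed, an event can only become ready while one of its segments is current, and a greedy run waits only if this respects \eqref{eq:inv}.

Fix a history with trellis $D$. Its earliest uncreated event is ready, and the segments of that event have begun. So, between runs, one of them is fresh. The scan therefore continues until all events have been created, in the order prescribed by the lists. In a factor $\la\ld$ or $\lc\ld^j\lb$, the event of the last letter would violate \eqref{eq:inv} just before the first letter. In a factor $\lb\ld$, the merge would have been taken before the transfer. So all words are trellis words.

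Now take any scan with trellis words, and suppose that an event $e$ violates \eqref{eq:inv} at some moment. The guest of $e$ takes part in no further event before $e$, so it is still waiting when $e$ is created. Hence $e$ is not a mark, and its host has become current in the meantime. Consider the letters from the last one that has this host as its partner up to the letter of $e$. Since $e$ was ready, the events before $e$ among them belong to the other list of the host. These letters thus form a factor $\la\lb^j\ld$ or $\lc\ld^j\lb$, which is impossible.

So \eqref{eq:inv} holds, and no run ends earlier than a greedy run would. Finally, suppose that a run takes a transfer when a merge is also a candidate. It cannot end or leave the current segment before creating that merge, so it contains a factor $\lb\ld$, a contradiction.
\end{proof}

Next we scan a network, possibly marked, with the help of a string $\beta\in\{0,1\}^{n-1}$. The loose wires are now the leaves of the part that has not yet been reduced. A \emph{greedy} run keeps reducing pairs formed by the current leaf and a waiting leaf, and records them as follows.
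\begin{itemize}
\item A cherry is recorded as $\lc$ or $\ld$, according to the next bit of $\beta$.
\item A reticulated cherry is recorded as $\la$ if the reticulation is the parent of the partner, and as $\lb$ if it is the parent of the current leaf.
\item Only in the case of $\lb$ can there be two possible partners. The next bit then says whether to take the one that has waited longer. After the reduction, the current leaf forms a cherry with the other one, and this cherry is recorded as $\lc$ without using a bit.
\end{itemize}
When there is no such pair, the run ends. It ends with a mark if the parent of the current leaf is a mark, and by waiting otherwise. In total, one bit is used per merge.

\begin{lemma}\label{lem:networkscan}
For any $N\in\cO$, any $\beta$ and any choice of starting wires, greedy runs form a scan with network words, and the history built has network $N$. Conversely, every scan with network words is the greedy scan of its own marked network, with the same starting wires, for exactly one $\beta$.
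\end{lemma}
\begin{proof}
Every reducible pair created by a reduction contains a leaf involved in that reduction. So, in a greedy scan, two waiting leaves never form a reducible pair. As the reduced network stays orchard, the scan continues until it is fully reduced. In a factor $\la\lc$ or $\la\ld$, the two partners would have formed a reticulated cherry. A merge follows $\lb$ only when there were two possible partners, and it is then recorded as $\lc$. So all words are network words.

Now take any scan with network words. A waiting wire is next used as a partner, so its parent is not a mark. Two waiting leaves do not form a cherry, since a merge has only one partner.

Suppose that waiting leaves $(x,y)$ form a reticulated cherry. Then $x$ is the host input of a transfer, whose letter is $\la$. The leaf $y$ is not the other input of that transfer, so $y$ and the host output enter a common merge. Either this merge directly follows the letter $\la$, which is forbidden, or the host output waits and forms a cherry with $y$, which we have just excluded.

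Hence no run ends earlier than a greedy run would. Every letter reduces a reducible pair. If a letter $\lb$ had two possible partners, the run has to continue with a merge, and hence with $\lc$. So the scan is greedy, and its choices determine $\beta$.
\end{proof}

\subsection{From trellises to networks}
Each letter $\lc$ of a trellis word lies in a unique maximal factor $\la^i\lc\ld^j$ with $i,j\ge0$, which we call a \emph{group}. Distinct groups are disjoint. The \emph{mirror} of the word is obtained by making the replacement
\[\la^i\lc\ld^j\ \longmapsto\ \lc\ld^j\lb^i\]
in every group.

\begin{lemma}\label{lem:mirror}
Mirroring is a bijection from trellis words to network words.
\end{lemma}
\begin{proof}
No group is preceded by $\la$, and no replacement ends in $\la$. So the mirror has no factor $\la\lc$. Each $\ld$ is still preceded by $\lc$, by $\ld$ or by nothing, so the mirror is a network word. A group is followed by $\la$, by $\lc$ or by nothing. Hence the replacements are exactly the maximal factors $\lc\ld^j\lb^i$ of the mirror, and mirroring is injective.

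Conversely, replace each maximal factor $\lc\ld^j\lb^i$ of a network word by $\la^i\lc\ld^j$. The result is a trellis word. Its groups are exactly the new factors, because no $\lc$ was preceded by $\la$.
\end{proof}

We mirror a scan with trellis words run by run. Each letter keeps its partner and its fresh output, and the letters moved within a group keep their order. The run keeps its starting wire and its ending, and its final wire plays the same role in later runs. By Lemma~\ref{lem:mirror}, this is a bijection between scans with trellis words and scans with network words. It can be computed and inverted one run at a time.

A \emph{rule} is a function $\rho$ that, given the runs made so far, selects a fresh wire at which to start the next run. The \emph{standard rule} selects the most recently created fresh wire, where the leaves count as created in the order of their labels. For a trellis $D$, take its greedy scan under $\rho$, mirror it, and let $\Phi_\rho(D)$ be the network of the resulting history. For the standard rule we write $\Phi$.

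\begin{theorem}\label{thm:encoding}
Let $\rho$ be a rule. A trellis $D\in\cT_j$ is determined by the marked network $\Phi_\rho(D)$ and $n-1$ bits. The map $\Phi_\rho:\cT\to\cO$ is onto and exactly $2^{n-1}$-to-one.
\end{theorem}
\begin{proof}
Let $\beta$ be the string that Lemma~\ref{lem:networkscan} assigns to the mirrored scan. Suppose that we know its first $t$ runs. Undoing the mirror and applying $\rho$ gives the next starting wire, and the network and $\beta$ then give the next run. So we recover the whole scan, and hence $D$.

This procedure can be applied to any pair $(N,\beta)\in\cO\times\{0,1\}^{n-1}$. It yields a scan with trellis words that follows $\rho$, which by Lemma~\ref{lem:trellisscan} is the greedy scan of a trellis. Thus $D\mapsto(\Phi_\rho(D),\beta)$ is a bijection from $\cT$ to $\cO\times\{0,1\}^{n-1}$.
\end{proof}

\begin{corollary}\label{cor:count}
The number of orchard networks with $n$ leaves and $k$ reticulations is
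\[|\cO_{n,k}|=2^{k-n+1}\,n\sum_{(x,y)\in\cP}\ \prod_{t=1}^{n+k-1}(t-x_t).\]
This number can be computed in polynomial time, and an exactly uniform member of $\cO_{n,k}$ can be generated in expected polynomial time.
\end{corollary}
\begin{proof}
The formula follows from Lemma~\ref{lem:root} and Theorem~\ref{thm:encoding}. Dynamic programming over the triples $(t,x_t,y_t)$ evaluates the sum and samples $(x,y)$ in proportion to its weight. Decorate the corresponding word uniformly and apply $\Phi$.
\end{proof}

For example, $|\cO_{3,1}|=21$, $|\cO_{4,1}|=228$ and $|\cO_{4,2}|=2832$.

\section{Mixing in orchard network space}
We bound the variance of a function $f$ on $\cO$ in terms of $\cE(f)$ in three steps. We first simulate small changes of histories by rNNI moves. We then prove a variance bound for trellises. Finally, we carry this bound over to networks through $\Phi$.

\subsection{Small changes of histories}
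Two histories are \emph{close} if, after suppressing marks and suitably identifying events, their sequences agree outside $O(1)$ consecutive positions and they share all but $O(1)$ wires.

\begin{lemma}\label{lem:simulate}
If $H$ and $H'$ are close, then $\Orch(n,k)$ contains a path from $N(H)$ to $N(H')$ on which every network differs from $N(H)$ in $O(1)$ arcs.
\end{lemma}
\begin{proof}
We may assume that there are no marks. We use three operations, each of which takes at most two rNNI moves inside $\Orch(n,k)$.
\begin{enumerate}
\item[(i)] Suppose that a transfer and an event next to it in the sequence are joined by exactly one wire. They can be exchanged by sliding one end of the horizontal arc past the adjacent node. This is one rNNI move.
\item[(ii)] Let $(p,r)$ be a horizontal arc. Let $g,c$ be the remaining parent and child of $p$, and let $g',c'$ be those of $r$. The move $(p,r,c')\to(p,c)$ swaps the two input wires of the transfer. The move $(g,p,r)\to(g',r)$ swaps its two output wires. Together they reverse the horizontal arc.
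\item[(iii)] Suppose that a merge with node $v$ immediately precedes an event $e$ and feeds it. Then $v$, with one of its input wires, can be moved onto the other input wire of $e$. If $e$ is a merge, this is one rNNI move. If $e$ is a transfer $(p,r)$, first move $v$ onto $(p,r)$ and then onto the other input wire, as in \cite{IJJM}. The intermediate network has a history in which $(v,r)$ is a transfer and $p$ is a merge.
\end{enumerate}

First suppose that $H'$ is obtained from $H$ by one swap. If $k=0$, the swap exchanges two disjoint subtrees. Regraft the first subtree just above the second, and then regraft the second where the first was. Both steps can be done by moving the point of attachment one arc at a time.

If $k\ge1$, choose a transfer $\tau$ and delete it from $H$, joining each of its input wires to the corresponding output wire. We claim that all ways of reinserting $\tau$ are connected by paths of the required kind. By (ii), it suffices to bring $\tau$ to the two inputs of the last merge. We do so by repeatedly decreasing the number of events after $\tau$.

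Let $e$ be the event following $\tau$. If at most one wire joins them, exchange them, using (i) if necessary. If two wires join them and $e$ is a transfer, exchanging them amounts at most to reversing both arcs.

Otherwise $\tau$ lies on two wires $\alpha,\beta$ that enter a merge $e$, with node $v$, and we may assume that $e$ is not the last merge. Let $e'$ be the event that $e$ feeds, and let $\delta$ be its other input wire. Postpone $\tau$ and $e$ until just before $e'$, which does not change the network. By (iii), move $v$ with $\beta$ onto $\delta$. Slide the end of $\tau$ on $\beta$ up past $v$ and then down onto $\delta$. Move $v$ with $\beta$ back onto $\alpha$, and slide the end of $\tau$ on $\alpha$ up past $v$. Now $\tau$ lies on the two inputs of $e'$, and everything else is as before. This proves the claim.

To perform the swap, move $\tau$ onto the two wires concerned, swap its inputs by (ii), and use the claim again to bring $\tau$ to its place in $H'$.

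Next suppose that $H$ and $H'$ have the same sequence of event types. Take an earliest input at which they differ. The two outputs that feed it in $H$ and in $H'$ have wires in $H$ that are both alive just before this input. Swapping them increases the number of common wires. So $O(1)$ swaps turn $H$ into $H'$.

In general, both sequences of types end in a merge. One can therefore be turned into the other by $O(1)$ exchanges of a transfer with an adjacent merge that is not the last. At least three wires are alive just before such a pair. So after $O(1)$ swaps the two events are joined by exactly one wire, and (i) exchanges them.
\end{proof}

\begin{definition}
A family of pairs $(N_i,N_i')$ of networks in $\cO$ is \emph{cheap} if
\[\sum_i(f(N_i)-f(N_i'))^2\le\poly\cdot2^{n}\,\cE(f)\qquad\text{for all }f:\cO\to\mathbb R.\]
\end{definition}

A union of $\poly$ cheap families is cheap. By the Cauchy--Schwarz inequality, a family is also cheap if each of its pairs can be linked by a sequence of $\poly$ pairs from a cheap family, with no member of that family used more than $\poly$ times in total. We use these facts without further mention.

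\begin{observation}\label{obs:cheap}
Let $H_i$ and $H_i'$ be close for every $i$, and suppose that no network equals $N(H_i)$ for more than $\poly\cdot2^n$ indices $i$. Then the family $(N(H_i),N(H_i'))$ is cheap.
\end{observation}
\begin{proof}
Only $\poly$ networks differ from a given one in $O(1)$ arcs. So the paths of Lemma~\ref{lem:simulate}, taken without repeated nodes, have length $\poly$, and each edge lies on at most $\poly\cdot2^n$ of them. Apply Cauchy--Schwarz along each path.
\end{proof}

\subsection{The space of trellises}
We start with the lattice paths. Let $\pi$ be the distribution on $\cP$ proportional to $w$. Write $h\sim h'$ if $h,h'\in\cP$ differ by $1$ in a single entry.

We need the four functions theorem \cite{AD}. It implies the following for nonnegative functions $f_1,\dots,f_4$ of finite support on $\mathbb Z^d$, where $\wedge$ and $\vee$ denote coordinatewise minimum and maximum: if $f_1(u)f_2(v)\le f_3(u\wedge v)f_4(u\vee v)$ for all $u,v$, then $\sum f_1\sum f_2\le\sum f_3\sum f_4$.

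We also need the following bound for a unimodal distribution $\nu$ on an interval of $L$ integers:
\begin{equation}\label{eq:unimodal}
\Var_\nu(F)\le L^3\sum_r\min\{\nu(r),\nu(r+1)\}\,(F(r)-F(r+1))^2 .
\end{equation}
It follows from $\Var_\nu(F)=\sum_{s<s'}\nu(s)\nu(s')(F(s)-F(s'))^2$ and Cauchy--Schwarz, because $\nu(s)\nu(s')\le\min\{\nu(r),\nu(r+1)\}$ whenever $s\le r<s'$.

\begin{lemma}\label{lem:paths}
For every $G:\cP\to\mathbb R$, we have $\Var_\pi(G)\le\poly\sum_{h\sim h'}\pi(h)(G(h)-G(h'))^2$.
\end{lemma}
\begin{proof}
Use the coordinates $h=(x_1,-y_1,\dots,x_\ell,-y_\ell)$, and set $w=0$ outside $\cP$. Then $w$ is a product of log-concave functions with interval support, each depending on one coordinate or on the difference of two coordinates. Each such factor satisfies
\begin{equation}\label{eq:convex}
w(h)\,w(h')\le w\big((h+\alpha\mathbf 1)\wedge h'\big)\;w\big(h\vee(h'-\alpha\mathbf 1)\big)\qquad(\alpha=0,1),
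\end{equation}
because its two arguments on the right lie between its two arguments on the left and have the same sum. So $w$ satisfies \eqref{eq:convex}. By the four functions theorem, so does its marginal on the first $i$ coordinates, for every $i$.

Let $p,p'$ be prefixes of equal length and positive probability with $p\le p'\le p+\mathbf 1$. Let $\xi,\xi'$ be the next coordinate, conditioned on $p$ and on $p'$ respectively. The cases $\alpha=0$ and $\alpha=1$ give $\xi\le\xi'$ and $\xi'\le\xi+1$ in the likelihood ratio order, and hence stochastically. Taking $p=p'$ and $\alpha=1$ shows that the law of $\xi$ is log-concave with interval support, so it is unimodal. Now extend $p$ and $p'$ one coordinate at a time, applying the two conditional quantile functions to a common new uniform random variable. This couples the two conditional distributions so that $h\le h'\le h+\mathbf 1$.

For each $i$, define a measure $\nu_i$ on pairs $(h,h')$ as follows. Give two prefixes $(p,r)$ and $(p,r+1)$ of length $i$ the mass $\min\{\pi(p,r),\pi(p,r+1)\}$, and extend them by this coupling. Both marginals of $\nu_i$ are at most $\pi$. Decomposing the variance by revealing one coordinate at a time, and applying \eqref{eq:unimodal} and Jensen's inequality, we get
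\[\Var_\pi(G)\le\poly\sum_i\sum_{h,h'}\nu_i(h,h')(G(h)-G(h'))^2 .\]
It remains to join $h$ to $h'$ by $\poly$ steps of $\sim$, so that the pairs whose path visits a given $K\in\cP$ have $\nu_i$-mass at most $\poly\cdot\pi(K)$.

Write $h=(x,y)$ and $h'=(x',y')$, so that $x\le x'\le x+\mathbf 1$ and $y-\mathbf 1\le y'\le y$. Let $t_0$ be the time index of coordinate $i$. For $t_0-1\le t\le\ell$, let $K_t\in\cP$ have the entries $(x_s,y_s)$ for $s\le t$ and $(x_s',\max\{y_t,y_s'\})$ for $s>t$. Then $K_\ell=h$ and $K_{t_0-1}=h'$.

Let $Z_t(u,v)$ be the sum of $\prod_{s>t}(s-x_s)$ over all continuations from $(x_t,y_t)=(u,v)$ that satisfy the conditions defining $\cP$ after time $t$. Clearly $Z_t(u,v)\le Z_t(u,v-1)$. If $u+1\le\min\{k,t-1\}$, then also $Z_t(u,v)\le\ell^2Z_t(u+1,v)$. To see this, replace each $x_s$ by $\max\{x_s,u+1\}$. This map is at most $\ell$-to-one. If it changes the entries with $t<s\le t'$, it multiplies the weight by
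\[\prod_{s=t+1}^{t'}\frac{s-u-1}{s-u}=\frac{t-u}{t'-u}\ge\frac1\ell .\]

For $t\ge t_0$, the value of $K_t$ leaves $\poly$ possibilities for the part of $h$ up to time $t$ together with the part of $h'$ from time $t$ on. Given both sequences up to time $t$, the rest of $h'$ has its conditional law under $\pi$. So each possibility has mass at most
\[\pi(K_t)\,\frac{Z_t(x_t,y_t)}{Z_t(x_t',y_t')}\le\ell^2\pi(K_t).\]
To go from $K_t$ to $K_{t-1}$, first raise $x_t$ to $x_t'$. Then lower by $1$, from left to right, the $y$-entries that differ; these form an interval. Every intermediate pair lies in $\cP$, has at least half the weight of $K_t$, and determines $K_t$ up to $\poly$ choices. This gives the required paths.
\end{proof}

A \emph{fragment} of a history consists of at most two consecutive events, acting on at most three of the wires that are alive just before them. Some of these wires may pass through unchanged. A \emph{local replacement} reorders the events of a fragment and rewires its interior, leaving the rest of the history as it is. A swap is a local replacement without events. Two trellises in $\cT$ are \emph{neighbours} if they have histories that differ by a local replacement. For $g:\cT\to\mathbb R$, let $\cG(g)$ be the sum of $(g(D)-g(D'))^2$ over all pairs of neighbours.

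\begin{lemma}\label{lem:trellisgap}
For every $g:\cT\to\mathbb R$ with mean $\bar g$, we have $\sum_{D\in\cT}(g(D)-\bar g)^2\le\poly\cdot\cG(g)$.
\end{lemma}
\begin{proof}
In this proof, $\sigma$ and $\sigma'$ are valid words with at most one factor $\lT\lS$. Let $\Omega_\sigma$ be the set of decorated versions of $\sigma$, and evaluate $g$ on them through their trellises. Let $G(\sigma)$ be the mean of $g$ on $\Omega_\sigma$, and put $V_\sigma=\sum_{\omega\in\Omega_\sigma}(g(\omega)-G(\sigma))^2$.

Reveal a uniform decoration one choice at a time, assigning the leaves one by one at the end. For any two options in one choice, a swap of two wires matches their completions bijectively. The variance decomposition therefore bounds $V_\sigma$ by $\poly$ times the sum of $(g(\omega)-g(\omega'))^2$ over the pairs in $\Omega_\sigma$ that differ by a swap. By the last part of Lemma~\ref{lem:root},
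\begin{equation}\label{eq:fibre}
\sum_\sigma V_\sigma\le\poly\cdot\cG(g).
\end{equation}

Let $\sigma,\sigma'$ differ by exchanging two adjacent letters, with $|\Omega_\sigma|\le|\Omega_{\sigma'}|$. If one of the letters is $\lS$, the two sets have equal size. Otherwise $\sigma$ has $\lT\lW$ where $\sigma'$ has $\lW\lT$, this $\lT$ has one more pool wire to choose from in $\sigma'$, and $|\Omega_{\sigma'}|\le2|\Omega_\sigma|$. In all cases the stack and the pool have the same sizes after the two letters in both words. Keeping all choices thus defines an injection $\iota:\Omega_\sigma\to\Omega_{\sigma'}$ that acts by a local replacement. Hence
\begin{equation}\label{eq:adjacent}
|\Omega_\sigma|\,(G(\sigma)-G(\sigma'))^2\le3V_\sigma+3V_{\sigma'}+3\sum_{\omega\in\Omega_\sigma}(g(\omega)-g(\iota\omega))^2 .
\end{equation}
Summed over all such pairs of words, the right-hand side is at most $\poly\cdot\cG(g)$.

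Identify $\cP$ with the valid words without $\lT\lS$. By Lemma~\ref{lem:root},
\[\sum_{D\in\cT}(g(D)-\bar g)^2=\sum_{\sigma\in\cP}V_\sigma+|\cT|\,\Var_\pi(G).\]
The first term is bounded by \eqref{eq:fibre}. To the second we apply Lemma~\ref{lem:paths}. Lowering $x_t$ moves one $\lT$ past a $\lW$ and a string of letters $\lS$. Lowering $y_t$ moves one $\lS$ past a string of letters $\lT$ and a $\lW$. The intermediate words are valid, have at most one factor $\lT\lS$, and have as many decorations as one of the two end words. Each of them arises from $\poly$ pairs $h\sim h'$. So Cauchy--Schwarz and \eqref{eq:adjacent} complete the proof.
\end{proof}

\subsection{Neighbouring trellises}
We now show that $\Phi$ sends the pairs of neighbours to a cheap family. The main step is that the rule can be changed cheaply, which lets us scan two neighbours in whichever order suits them. All bounds in this subsection are uniform in the rules involved.

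\begin{lemma}\label{lem:abelian}
Consider two sequences of greedy runs on the same trellis, and let $R$ and $R'$ be their sets of starting segments. If $R\subseteq R'$, then every event created by the first is created by the second. If $R=R'$, they leave the same fresh and the same waiting segments.
\end{lemma}
\begin{proof}
Between runs, a loose wire is waiting exactly if a run has started at its segment. So all segments of an event created by the first sequence lie in $R$. The earliest such event that is not created by the second sequence would be ready after the second sequence, with all its segments waiting. This contradicts \eqref{eq:inv}. The last statement follows.
\end{proof}

\begin{lemma}\label{lem:tworuns}
Fix a rule $\rho$, an index $t$ and $j=O(1)$. Modify runs $t+1$ and $t+2$ of the greedy scan of $D\in\cT_j$ under $\rho$ in one of the following ways.
\begin{enumerate}
\item[(a)] If both starting segments are fresh after run $t$, make greedy runs from them in the opposite order.
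\item[(b)] If the first run ends in a mark, the second starts at its output, and their concatenated word is a trellis word, omit the mark and fuse the two runs.
\end{enumerate}
Keep all other runs, and let $\Phi'(D)$ be the network of the mirror of the modified scan. Then the family $(\Phi_\rho(D),\Phi'(D))$, over all $D$ to which the modification applies, is cheap.
\end{lemma}
\begin{proof}
In case (a), Lemma~\ref{lem:abelian} shows that both orders create the same events, and that the later runs can indeed be kept. We compare the two mirrored scans in three steps.

\medskip
\emph{Reduction to chains.} By a \emph{chain} we mean what a single run builds, with an arbitrary word. In case (b), the part that changes is a chain in both mirrored scans, once the mark is suppressed.

In case (a), suppose first that in one of the two orders the second run does not use the final wire of the first as a partner. Then the two runs involve disjoint sets of segments. Consecutive events of a run share a segment, so the opposite order produces the same two runs, and $\Phi'(D)=\Phi_\rho(D)$. We may therefore assume that, in both orders, the second run uses the final wire of the first. In each mirrored scan, swap this wire with the starting wire of the second run. This turns the two runs into one chain, in which the second starting wire is a partner. The two chains consume the same loose wires and produce the same loose wires.

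\medskip
\emph{Cutting into pieces.} Let $u$ and $u'$ be the sequences of transfers and merges, with their letters, in the original and the modified runs before mirroring. We claim that $u$ and $u'$ can be cut into the same $O(1)$ intervals, possibly in different orders, each lying within one run of either scan. Moreover, the letters agree on every interval of length greater than one.

This is clear in case (b). For case (a), let $s(e)$ be the event after $e$ in its list or, if there is none, the end of the host of $e$. Within a run, the event after $e$ is $s(e)$, except at a factor $\la\ld$, $\lb\ld$, $\lc\lb$ or $\ld\lb$. In a trellis word only the last of these occurs, and only at the end of an initial string of letters $\ld$. So all but $O(1)$ events $e$ are followed by $s(e)$ within their run in both $u$ and $u'$. The letter and the partner segment of $s(e)$ are then determined by $e$. Cut after all other events, and split off the first event of each interval. This proves the claim. It also shows that all but $O(1)$ events have the same partner in both chains.

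Call a group of $u$ or $u'$ \emph{ordinary} if it lies in one interval and contains neither end of it. An ordinary group is a group of both sequences, and there are only $O(1)$ other groups. Cut further at the borders of the three parts $\la^i$, $\lc$ and $\ld^j$ of each of those other groups. These cuts split no ordinary group, and they leave $O(1)$ \emph{pieces}. A piece that meets no groups except ordinary ones is mirrored in the same way in both scans. Any other piece lies within one part of a group, so its letter is constant in each scan, before and after mirroring.

Thus the two chains consist of the same $O(1)$ pieces in possibly different orders. On each piece, their letters either agree or are constant in both chains.

\medskip
\emph{Interpolation.} Start with the first chain. In the constant pieces, change the letters one at a time from left to right. Then reorder the pieces by $O(1)$ exchanges of adjacent pieces, moving one letter at a time past its neighbours. Letters keep their partners and fresh outputs, and the mirrored runs before and after the chain are left alone. We obtain a sequence of $\poly$ histories in which consecutive ones are close. The first is close to the history of $\Phi_\rho(D)$. The last is close to the history of $\Phi'(D)$, because it differs from the second chain only in the starting wire and $O(1)$ partners.

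By Observation~\ref{obs:cheap}, it remains to show that a given network occurs in this sequence, or as $\Phi_\rho(D)$, for at most $\poly\cdot2^n$ trellises $D$. For $\Phi_\rho(D)$ this follows from Theorem~\ref{thm:encoding}, since there are $\poly$ ways to place the marks.

At every other stage, the word of the chain is a concatenation of $O(1)$ network words, because constant words and factors of network words are network words. Put marks between these words. In case (a), also let the second starting wire wait by means of an empty run. This presents the history as a scan with network words, and Lemma~\ref{lem:networkscan} assigns a string $\beta$ to it.

Now $D$ is determined by the unmarked network, $\beta$ and $O(\log m)$ further bits. These bits give the positions of all marks and the starting wires of the $O(1)$ runs that build the chain. They also give the cut points, order and constant letters needed to turn the chain back into the two original mirrored runs. We recover the first $t$ runs as in Theorem~\ref{thm:encoding}, then the chain, and from it runs $t+1$ and $t+2$. After that we can again apply $\rho$ to recover the remaining runs.
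\end{proof}

\begin{lemma}\label{lem:rules}
For any rules $\rho,\rho'$ and $j=O(1)$, the family $(\Phi_\rho(D),\Phi_{\rho'}(D))$, $D\in\cT_j$, is cheap.
\end{lemma}
\begin{proof}
A trellis $D$ has $L=m+j$ segments. Let $\sigma_1,\dots,\sigma_L$ and $\sigma'_1,\dots,\sigma'_L$ be the orders in which $\rho$ and $\rho'$ start them. For $0\le i<s\le L$, define an order $\rho_{i,s}$ as follows. Begin with $\sigma_1,\dots,\sigma_i$. After that, always take the first unused segment among $\sigma'_1,\dots,\sigma'_L$, except that step $s$ takes $\sigma_{i+1}$ if it is still unused. By Lemma~\ref{lem:abelian}, each segment is fresh when it is taken.

We check that $\rho_{i,s}$ is a rule, that is, that its choice depends only on the runs made so far. As long as the scan under $\rho$ or $\rho'$ starts only segments that have already been used, it creates only events that have already been created, again by Lemma~\ref{lem:abelian}. Whether such an event is ready depends only on other created events. So both scans can be simulated from the known runs, up to the moment when they select an unused segment. This is all that $\rho_{i,s}$ needs.

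The rule $\rho_{0,L}$ gives the same order as $\rho'$, the rule $\rho_{i,i+1}$ gives the same order as $\rho_{i+1,L}$, and $\rho_{L-1,L}$ gives the same order as $\rho$. The orders given by $\rho_{i,s}$ and $\rho_{i,s+1}$ are equal or differ by exchanging steps $s$ and $s+1$. The result follows from at most $L^2$ applications of Lemma~\ref{lem:tworuns}(a).
\end{proof}

Deleting a mark from a trellis joins two segments and concatenates their lists. Conversely, a mark can be inserted in only $\poly$ ways, since it is specified by a segment and a position in each of its lists.

\begin{lemma}\label{lem:marks}
Let $j=O(1)$. The family of pairs $(\Phi(D^\circ),\Phi(D))$, where $D^\circ\in\cT_j$ and $D$ is obtained from $D^\circ$ by deleting a mark $\mu$, is cheap.
\end{lemma}
\begin{proof}
Let $\sigma$ and $\sigma'$ be the segments that end and begin at $\mu$. First suppose that $\sigma'$ hosts no event. The standard rule starts a run at $\sigma'$ immediately after $\mu$ is created, and this run does exactly what the interrupted run goes on to do in $D$. So the standard scan of $D$ is obtained from that of $D^\circ$ by fusing two runs. These pairs are cheap by Lemma~\ref{lem:tworuns}(b), applied for each $t$.

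Now suppose that $\sigma'$ hosts an event. Take the first event of each nonempty list of $\sigma'$. In a history of $D^\circ$, insert a new mark on the guest input of each of these one or two events, immediately before the event. Let $E^\circ$ be the resulting trellis, and let $E$ be $E^\circ$ without $\mu$. The segments that begin at the new marks host nothing. By the first case, the families $(\Phi(D^\circ),\Phi(E^\circ))$ and $(\Phi(D),\Phi(E))$ are cheap.

Scan $E^\circ$ and $E$ by the standard rule, modified so that the outputs of the new marks are selected only when nothing else is fresh. In $E^\circ$ this does not happen before $\mu$ has been created. Indeed, until then the earliest uncreated event of the history has a fresh segment, and that segment begins before $\mu$.

Until the outputs of the new marks are selected, neither scan can create an event in the lists of $\sigma'$, or the event at its end. So the two scans agree until $\sigma$ is current and its lists are exhausted. At that point the run in $E$ waits. The run in $E^\circ$ ends with $\mu$ and is followed by an empty run that waits. From then on the scans agree again. Their mirrors therefore give the same unmarked network, and Lemma~\ref{lem:rules} shows that the family $(\Phi(E^\circ),\Phi(E))$ is cheap.
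\end{proof}

\begin{lemma}\label{lem:neighbours}
The family $(\Phi(D),\Phi(D'))$, over all pairs of neighbours $D,D'\in\cT$, is cheap.
\end{lemma}
\begin{proof}
For each pair, fix histories that differ by a local replacement. Put an \emph{entry} mark on each wire where it enters the fragment and an \emph{exit} mark on each wire where it leaves, numbered alike in both histories. This gives trellises $E$ and $E'$ with at most six marks. Either of them determines the pair $(D,D')$ up to $O(1)$ choices. By Lemmas~\ref{lem:marks} and~\ref{lem:rules}, it suffices to find a rule $\rho$ for which the family $(\Phi_\rho(E),\Phi_\rho(E'))$ is cheap. We may treat each number of entry and exit marks separately.

Call the segments between the entry and exit marks \emph{inner}. The rule $\rho$ has three phases.
\begin{enumerate}
\item As long as possible, select the most recent fresh wire that is not the output of an entry mark.
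\item As long as possible, select the most recent fresh inner segment.
\item Follow the standard rule, counting the outputs of the exit marks as created in the order of their numbers.
\end{enumerate}
The first phase starts no inner segment, so it is the same for $E$ and $E'$. It creates all entry marks, by the argument with the earliest uncreated event used above. Inner segments share events only with each other, so the second phase creates exactly the events of the fragment and the exit marks. Afterwards the two scans have the same loose wires and the same remaining events, and their third phases agree.

Hence the two mirrored histories are close. Theorem~\ref{thm:encoding} and Observation~\ref{obs:cheap} complete the proof.
\end{proof}

\subsection{Rapid mixing of the rNNI walk}
We can now prove the main result.

\begin{theorem}\label{thm:main}
There is an absolute constant $C$ such that, for all $n\ge2$, $k\ge0$ and every $f:\cO_{n,k}\to\mathbb R$ with mean $\bar f$,
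\begin{equation}\label{eq:main}
\sum_{N\in\cO_{n,k}}(f(N)-\bar f)^2\le(n+k)^C\,\cE(f).
\end{equation}
The rNNI walk and the Metropolis walk on $\Orch(n,k)$ have relaxation time at most $(n+k)^C$. From any starting network, they are within total variation distance $\epsilon\in(0,1)$ of stationarity after $(n+k)^C(1+\log(1/\epsilon))$ steps.
\end{theorem}
\begin{proof}
Let $g=f\circ\Phi$ on $\cT$. By Theorem~\ref{thm:encoding}, Lemma~\ref{lem:trellisgap} and Lemma~\ref{lem:neighbours}, in this order,
\[2^{n-1}\sum_{N\in\cO}(f(N)-\bar f)^2=\sum_{D\in\cT}(g(D)-\bar g)^2\le\poly\cdot\cG(g)\le\poly\cdot2^n\,\cE(f).\]
This proves \eqref{eq:main}.

For the rest we may assume $|\cO|>1$. All degrees in $\Orch(n,k)$ lie between $1$ and $\poly$. So, for both walks, the stationary probability of each network and the stationary flow along each edge are within a factor $\poly$ of $1/|\cO|$. Thus \eqref{eq:main} bounds the relaxation times. Counting histories gives $\log|\cO|=O(m\log m)$, and the bound on the number of steps follows.
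\end{proof}

In Bayesian inference the number of reticulations is usually not fixed. Let $\Orch(n,{\le}K)$ be the union of the graphs $\Orch(n,k)$ for $0\le k\le K$, with an additional edge whenever one network arises from another by deleting an incoming arc of a reticulation and suppressing its ends.

\begin{corollary}\label{cor:vertical}
Let $q$ be a positive unimodal distribution on $\{0,\dots,K\}$, and give each $N\in\cO_{n,k}$ the probability $q(k)/|\cO_{n,k}|$. The lazy Metropolis--Hastings chain for this distribution that proposes a uniform neighbour in $\Orch(n,{\le}K)$ has relaxation time $(n+K)^{O(1)}$, uniformly in $q$.
\end{corollary}
\begin{proof}
Here $\poly$ refers to $n+K$. Let $F(k)$ and $V(k)$ be the mean and the variance of $f$ under the uniform distribution on $\cO_{n,k}$. The total variance is $\sum_kq(k)V(k)+\Var_q(F)$.

A transfer can be inserted into any history, and any transfer can be deleted. So the bipartite graph between $\cO_{n,k}$ and $\cO_{n,k+1}$ has all degrees between $1$ and $\poly$. Each end of a uniform edge $(N,N')$ of this graph therefore has a law that is at most $\poly$ times uniform. Hence
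\[(F(k)-F(k+1))^2\le\poly\cdot(V(k)+V(k+1))+3\,\mathbb E\,(f(N)-f(N'))^2 .\]
Apply \eqref{eq:unimodal} to $\Var_q(F)$ and \eqref{eq:main} to each $V(k)$. This bounds the total variance by $\poly$ times the sum, over all edges, of the squared difference of $f$ weighted by the smaller of the probabilities of the two ends. The stationary flow along an edge is at least this weight divided by $\poly$.
\end{proof}

The numbers $|\cO_{n,k}|$ needed to run this chain are supplied by Corollary~\ref{cor:count}.

\section{Discussion}
We have shown that rNNI moves mix the space of orchard networks in polynomial time. Applied to an indicator function, \eqref{eq:main} says that every set $A$ containing at most half of the networks is left by at least $|A|/\poly$ edges. Restricting a search to orchard networks therefore creates no exponentially narrow bottleneck in the search space itself.

We have not computed the exponent $C$. Each comparison in the proof loses a polynomial factor, so the exponent obtained is large and gives no practical advice on the length of a run. Finding the true order of the mixing time is an open problem. For uniform sampling alone no chain is needed, because of Corollary~\ref{cor:count}, and that sampler could be used to test implementations of Markov chain methods.

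Our target distributions are uniform for each number of reticulations. For fixed $n$ and $k$, the bound carries over at once to any target within a polynomial factor of uniform. It cannot hold for arbitrary posteriors, since already for trees the mixing time can be exponential in the number of characters \cite{MV}. The theorem does not cover priors that come from a process of speciation and transfer, such as that of \cite{PSC}, and it would be useful to treat these as well.

Finally, Lemma~\ref{lem:simulate} is the only place where the particular moves matter. Theorem~\ref{thm:main} therefore holds for any symmetric set of moves with polynomial degrees that satisfies this lemma, including rSPR moves. Whether it holds for tail moves alone remains open.

\end{document}
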